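# CHAOS IN DIRECTLY MODULATED InGaAsP SEMICONDUCTOR LASERS WITH POSITIVE AND NEGATIVE DELAYED FEEDBACK: A PROOF AND A SHARP BIAS LIMIT

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The rate equations of a directly modulated semiconductor laser with nonlinear gain reduction and delayed optoelectronic feedback are studied analytically. At all but finitely many underdamped operating points, feedback of either sign is proved to give chaos under arbitrarily weak sinusoidal modulation. Chaos here means an invariant set with positive entropy and a positive Lyapunov exponent. The feedback strength at which it sets in is found exactly. For positive feedback there is a sharp bias limit, above which the unmodulated laser is stable for every strength and delay. For InGaAsP parameters, both signs give chaos at every gain reduction factor between 0.03 and 0.06, and negative feedback does so up to 0.2.

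## 1. INTRODUCTION

Chaotic semiconductor lasers are of interest as transmitters for secure communication, and current modulation is the simplest way to drive them. In InGaAsP lasers this method is hampered by nonlinear gain reduction. The reduction factor $\varepsilon$ lies between 0.03 and 0.06, whereas simulations of the solitary modulated laser show chaos only below about 0.01 [1]. Krishna, John and Nandakumaran [2] added a delayed optoelectronic feedback. At $\varepsilon=0.05$ and a bias of 1.5 times threshold, their simulations showed chaos with negative feedback and none with positive feedback. They left the stability criteria and the reason for this difference open.

Chaos in unmodulated lasers with optoelectronic feedback has been observed numerically and experimentally [3, 4]. Bejoy, Rajesh and Nandakumaran [5] obtained linear stability curves that include gain reduction. Asymptotic theories describe quasiperiodic output [6] and the double Hopf points that occur at long delay [7]. We know of no proof of chaos for the model of [2]. Such proofs are difficult for delay equations, and the one for the Mackey–Glass equation is recent and computer assisted [8].

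Here chaos is proved for the full rate equations, with the device parameters held at their actual values. The laser is modulated at the sum of the frequencies of two adjacent delay modes. The resulting amplitude equations are of a type known from modulated convection [9]. We show that they have a triple zero eigenvalue and obtain chaos from it, following an idea of Ibáñez, Rodríguez and coworkers [10–12]. The analysis also shows that, under weak modulation, positive feedback fails only above a definite bias. Below that bias it too produces chaos in InGaAsP lasers.

The model and its linear response are given in §2. The results and their proofs are in §3, and §4 summarizes them together with their limitations.

## 2. LASER MODEL

The carrier density $N$ and photon density $P$ obey [1, 2]

$$\tau_e\frac{dN}{dt}=\frac{I}{I_{th}}-N-\frac{N-\delta}{1-\delta}P,\qquad \tau_p\frac{dP}{dt}=\frac{N-\delta}{1-\delta}(1-\varepsilon P)P-P+\beta N, \tag{1}$$

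$$I/I_{th}=b+m\sin(2\pi f_mt)+kP(t-\tau). \tag{2}$$

Here $\tau_e$ and $\tau_p$ are the lifetimes, $\delta$ is the transparency density, $\beta$ the spontaneous emission factor, $b$ the bias and $m$ the modulation depth. The signed feedback strength is $k=\pm r/I_{th}$ in the notation of [2]. We assume only $0<\varepsilon,\beta,\delta<1$ and $b\ge1$. The values in Table I are needed only for Theorem 3.

Measure $t$ and $\tau$ in units of $\tau_e$, and put
$$\eta=\tau_p/\tau_e,\quad a=1-\delta,\quad \omega=2\pi f_m\tau_e,\quad n=(N-\delta)/a,\quad S(P)=P(1-\varepsilon P)+a\beta .$$
We work where $P>0$ and $S>0$. The photon equation gives $n=\bar n(P)+\eta\dot P/S$, with $\bar n=(P-\beta\delta)/S$. The carrier equation then becomes

$$\frac{d}{dt}\big(u(P)\dot P\big)+v(P)\dot P+J(P)=b+m\sin\omega t+kP(t-\tau), \tag{3}$$

where $u=a\eta/S$, $v=a\bar n'+\eta(a+P)/S$ and $J=\delta+(a+P)\bar n$. Let $w=J'$. Then $v=V/S^2$ and $w=W/S^2$, with

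$$\begin{aligned}V&=a(\varepsilon P^2-2\varepsilon\beta\delta P+\beta)+\eta(a+P)S,\\ W&=(1+a\varepsilon-\varepsilon\beta\delta)P^2+2a\beta(1-\varepsilon\delta)P+a\beta(1-\beta\delta).\end{aligned} \tag{4}$$

The functions $\bar n'$, $u$, $v$ and $w$ are all positive.

We have $(J-1)/P=\bar n+a(\varepsilon P^2-\beta)/(PS)$. The derivative of $(\varepsilon P^2-\beta)/(PS)$ has numerator
$$\varepsilon P^2(\varepsilon P^2+a\beta)+\beta(2P-3\varepsilon P^2+a\beta)>\beta P(\varepsilon P-1)^2(\varepsilon P+2)\ge0 .$$
Thus $(J-1)/P$ has a positive derivative, which means that

$$J-1<Pw. \tag{5}$$

A steady state of the unmodulated laser solves $(J-b)/P=k$. The left side increases from $-\infty$ to $+\infty$. So each pair $(b,k)$ has exactly one steady state, and $w>k$ there.

Write the photon density as its steady value $P$ plus a deviation $p$. Equation (3) becomes

$$\sum_{l\ge1}\frac1{l!}D_l\Big(\frac d{dt}\Big)p^l-kp(t-\tau)=m\sin\omega t,\qquad D_l(\lambda)=\partial_P^{\,l-1}(u\lambda^2+v\lambda+w). \tag{6}$$

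The characteristic function is $\Delta(\lambda)=D_1(\lambda)-ke^{-\lambda\tau}$. Define

$$q=\frac{v^2}{2uw}=\frac{V^2}{2a\eta SW},\qquad \kappa(P)=\min_{\nu\in\mathbb R}|D_1(i\nu)| .$$

We call $P$ *underdamped* if $q<1$, that is, if the modulation response has a resonance peak. In that case

$$|D_1(i\nu)|^2=\kappa^2+u^2(\nu^2-\Omega^2)^2,\qquad \Omega^2=\frac wu(1-q),\qquad \kappa=w\sqrt{2q-q^2}<w. \tag{7}$$

Otherwise $\kappa=w$. The steady state $P$ has $k=\pm\kappa(P)$ exactly when the bias is

$$b_\pm(P)=J(P)\mp P\kappa(P). \tag{8}$$

## 3. RESULTS AND DISCUSSION

We call the laser *chaotic* if the map over one modulation period has a compact invariant set of positive topological entropy, carrying an ergodic measure with a positive Lyapunov exponent.

We say that there is *weak-drive chaos* at $(b,k_0)$ if the following holds for every $\vartheta>0$. There is a nonempty open set of $(k,\tau,m,\omega)$, with $|k-k_0|<\vartheta$ and $0<m<\vartheta$, for which the laser is chaotic and the chaotic solutions stay within $\vartheta$ of the steady state of $(b,k_0)$.

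**Theorem 1 (onset of chaos).** *Fix the device parameters, and let $P$ be the steady state of $(b,k_0)$.*

*(i) If $|k_0|<\kappa(P)$, the steady state is exponentially stable for every delay, and there is no weak-drive chaos at $(b,k_0)$.*

*(ii) If $k_0=\pm\kappa(P)$ and $P$ is underdamped, there is weak-drive chaos at $(b,k_0)$, with at most finitely many exceptional values of $P$. It occurs at long delays, with $\omega$ close to $2\Omega$.*

**Theorem 2 (bias limit for positive feedback).** *The number $b_c=\sup_Pb_+(P)$ is finite. If $b>b_c$, the steady state is stable for all $k\ge0$ and all $\tau$, and no positive feedback gives weak-drive chaos. For all but finitely many $b$ with $1\le b<b_c$, some positive feedback gives weak-drive chaos.*

**Theorem 3 (InGaAsP lasers).** *Take the parameters of Table I.*

*(a) For every $\varepsilon\in[0.03,0.06]$, $b_c>1.15$. At $\varepsilon=0.03$, $b_c>1.6$. At $\varepsilon=0.05$, $b_c<1.48$.*

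*(b) For every $\varepsilon\in[0.03,0.06]$, negative feedback gives weak-drive chaos at all but finitely many $b\in[1.05,5]$. For every $\varepsilon\in[0.03,0.2]$, it does so at all but finitely many $b\in[1.05,1.5]$.*

### 3.1 Feedback below the critical strength

*Proof of Theorem 1(i).* The zeros of $D_1$ have negative real parts. By the maximum principle, $|D_1(\lambda)|\ge\kappa>|k_0e^{-\lambda\tau}|$ for $\operatorname{Re}\lambda\ge0$. This proves stability.

Now take two solutions, defined for all $t$, that stay within $\vartheta$ of the steady state. Their difference $X$, in the variables $(n,P)$, satisfies
$$\dot X=(A+E(t))X+(k/a)X_2(t-\tau)(1,0)^T,\qquad E=O(\vartheta).$$
Here $A$ is the stable Jacobian of the laser without feedback, whose transfer function from current to photon density is $1/D_1$. Put $Y=e^{-\gamma|t|}X$ with $\gamma>0$. Plancherel's theorem gives, in $L^2(\mathbb R)$,
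$$\|Y_2\|\le\frac{|k|e^{\gamma\tau}}{\kappa}\|Y_2\|+C(\vartheta+\gamma)\|Y\|,\qquad \|Y\|\le Ce^{\gamma\tau}\|Y_2\|+C(\vartheta+\gamma)\|Y\| .$$
The constant $C$ is independent of $\tau$, $m$ and $\omega$. Choose $\vartheta$ small, independently of these three parameters, and then choose $\gamma$ small. The inequalities force $Y=0$. At most one solution stays near the steady state, so there is no chaos there. ∎

### 3.2 Two critical delay modes

In §3.2–§3.5, $P$ is underdamped, $k_0=\pm\kappa(P)$, and the bias is fixed at $b=b_\pm(P)$.

**Lemma 1.** *Suppose $b_\pm'(P)\ne0$. There is a sequence $(k_j,\tau_j)\to(k_0,\infty)$ at which $\Delta$ has exactly four roots with $\operatorname{Re}\lambda\ge0$. They are simple and equal $\pm i\Omega_1,\pm i\Omega_2$, where $\Omega_1<\Omega_2$ both tend to $\Omega$. If $\lambda_1,\lambda_2$ continue $i\Omega_1,i\Omega_2$, then $(k,\tau)\mapsto(\operatorname{Re}\lambda_1,\operatorname{Re}\lambda_2)$ is a local diffeomorphism.*

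*Proof.* The phase $\chi(\nu)=\arg D_1(i\nu)\in(0,\pi)$ increases with $\nu>0$. The number $i\nu$ is a root exactly when $|D_1(i\nu)|=|k|$ and $\nu\tau+\chi(\nu)\equiv\arg k\pmod{2\pi}$.

Let $P$ vary near its given value, and introduce a small unknown $y$. Set
$$\Omega_{1,2}^2=\Omega^2\mp y,\qquad |k|=\sqrt{\kappa^2+u^2y^2},\qquad h=\frac1{2\pi j+\arg k},\qquad \tau=\frac{h^{-1}-\chi(\Omega_1)}{\Omega_1}.$$
By (7), $i\Omega_1$ is a root. The bias is $b$, and the phase $\nu\tau+\chi$ advances by exactly $2\pi$ from $\Omega_1$ to $\Omega_2$, provided that
$$J(P)-kP=b,\qquad(\Omega_2-\Omega_1)\big(1-h\chi(\Omega_1)\big)+h\Omega_1\big(\chi(\Omega_2)-\chi(\Omega_1)-2\pi\big)=0 .$$
At $h=y=0$ the Jacobian in $(P,y)$ is $\operatorname{diag}(b_\pm',1/\Omega)$. The implicit function theorem gives a solution with $y\sim2\pi\Omega^2h>0$ for all large $j$.

Next freeze $D_1$ and $\tau_j$, and raise the coefficient of $e^{-\lambda\tau}$ from $0$ to $k_j$. Initially all roots are stable. A root $i\nu$ with $\nu\ge0$ requires $\nu\in[\Omega_1,\Omega_2]$. In this interval the phase condition holds only at the endpoints, where $|D_1|=|k_j|$. So no root reaches the imaginary axis before the final value. The critical roots are simple, because $\Delta'=D_1'+\tau D_1\neq0$ there for large $\tau$. Here and below, primes on $\Delta$ and $D_1$ denote $\partial_\lambda$.

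Finally, along the steady states $dP/dk=P/(w-k)$. Differentiating $D_1(\lambda)=ke^{-\lambda\tau}$ gives
$$\Big(\tau+\frac{D_1'}{D_1}\Big)d\lambda=\Big(\frac1k-\frac{P}{w-k}\frac{D_2}{D_1}\Big)dk-\lambda\,d\tau .$$
Since $\Omega$ minimizes $|D_1(i\nu)|$, we have $\operatorname{Re}(D_2/D_1)(i\Omega)=\kappa'/\kappa$. Hence, for $l=1,2$,
$$\tau\,\partial_k\operatorname{Re}\lambda_l\to\frac{b_\pm'}{k_0(w-k_0)}\neq0,\qquad \partial_\tau\operatorname{Re}\lambda_l=\frac{\Omega_l\,\partial_\nu\ln|D_1(i\nu)|\big|_{\Omega_l}}{|\tau+D_1'/D_1|^2}.$$
The two $k$ derivatives have the same sign and the two $\tau$ derivatives have opposite signs. The determinant is therefore nonzero. ∎

### 3.3 Amplitude equations

Fix a large $j$ and take $\omega$ near $\omega_0=\Omega_1+\Omega_2$. Write $m\sin\omega t=\zeta+\bar\zeta$, with $\dot\zeta=i\omega\zeta$ and $|\zeta|=m/2$. The enlarged delay equation is autonomous. By the centre manifold theorem [13], it has a locally invariant manifold with complex coordinates $(z_1,z_2,\zeta)$. This manifold has any prescribed finite smoothness in the coordinates and the parameters.

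Give $z_1,z_2$ weight one, and give $\zeta$ and the parameter offsets weight two. Since $\Omega_2/\Omega_1$ is close to 1 but different from 1, the only resonant nonlinear monomials of weight at most three for $\dot z_1$ are $|z_1|^2z_1$, $|z_2|^2z_1$ and $\zeta\bar z_2$. The normal form is therefore

$$\dot z_1=\lambda_1z_1-(g_{11}|z_1|^2+g_{12}|z_2|^2)z_1+F_1\zeta\bar z_2+(\text{weight}\ge4), \tag{9}$$

together with the same equation with the indices exchanged. We normalize so that $p=z_1+z_2+\text{c.c.}$ at weight one.

The coefficients are found by matching monomials in (6). Put $R=D_2/\Delta$. At weight two, $p$ contains $-R(0)(|z_1|^2+|z_2|^2)$ and the terms
$$-\tfrac12R(2i\Omega_l)z_l^2,\qquad -R(i\omega_0)z_1z_2,\qquad -R(i\Omega_1-i\Omega_2)z_1\bar z_2,\qquad \zeta/\Delta(i\omega_0),$$
with their conjugates. At weight three, the unknown resonant coefficients of $p$ are multiplied by $\Delta(i\Omega_1)=0$. What remains is

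$$\begin{aligned}\Delta'g_{11}&=\tfrac12D_3-D_2\big[R(0)+\tfrac12R(2i\Omega_1)\big],\\ \Delta'g_{12}&=D_3-D_2\big[R(0)+R(i\omega_0)+R(i\Omega_1-i\Omega_2)\big],\\ \Delta'F_1&=-D_2/\Delta(i\omega_0),\end{aligned}$$

where $\Delta'$, $D_2$ and $D_3$ are evaluated at $i\Omega_1$.

Let $j\to\infty$ and put $d=D_1(i\Omega)$. Because $k_je^{-i\Omega_l\tau_j}=D_1(i\Omega_l)$, we have $\Delta'(i\Omega_l)/\tau_j\to d$. For the same reason, $\Delta(0)$ and $\Delta(i\Omega_1-i\Omega_2)$ tend to $w-k_0>0$, while $\Delta(2i\Omega_l)$ and $\Delta(i\omega_0)$ tend to
$$\Delta_2=D_1(2i\Omega)-d^2/k_0 .$$
This limit is nonzero, since $|D_1(2i\Omega)|>\kappa=|d^2/k_0|$. Consequently $\tau_jg_{11},\tau_jg_{22}\to g$, $\ \tau_jg_{12},\tau_jg_{21}\to2g$ and $\tau_jF_l\to F$, where

$$g=\frac1d\left[\frac{D_3(i\Omega)}2-D_2(i\Omega)\Big(\frac{w'}{w-k_0}+\frac{D_2(2i\Omega)}{2\Delta_2}\Big)\right],\qquad F=-\frac{D_2(i\Omega)}{d\,\Delta_2}. \tag{10}$$

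The next lemma shows that these coefficients are nondegenerate for every device.

**Lemma 2.** *For either sign of $k_0$ and each real $\psi$, each of the equations $b_\pm'=0$, $F=0$ and $g=e^{2i\psi}\bar g$ holds at only finitely many underdamped $P$.*

*Proof.* The underdamped set is a finite union of intervals. On each of them, $\lambda=i\Omega$ and $k_0$ are algebraic functions of $P$, with
$$\lambda^2=\frac{v^2}{2u^2}-\frac wu,\qquad k_0^2=D_1(\lambda)D_1(-\lambda).$$
Also $g$ is a rational function of $(P,\lambda,k_0)$, and $\bar g$ is the same function of $(P,-\lambda,k_0)$. An algebraic function with infinitely many zeros vanishes identically, and so does every analytic continuation of it. It thus suffices to refute each identity near the negative root $P_0$ of $S$, which is simple.

With $x=P-P_0\to0$, we have $u\sim u_0/x$, $v\sim v_0/x^2$ and $w=O(x^{-2})$. Here $u_0v_0\ne0$, because $V(P_0)>0$. Put $C=v_0^2/(u_0x^3)$. On any branch,
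$$\lambda\sim\frac{\ell v_0}{u_0x},\qquad k_0\sim\frac{i\sigma C}2,\qquad\text{with }\ell=\pm\frac1{\sqrt2},\quad\sigma=\pm1,$$
$$D_1(\lambda)\sim C(\ell^2+\ell),\qquad D_2(\lambda)\sim-\frac Cx(\ell^2+2\ell),\qquad D_3(\lambda)\sim\frac{2C}{x^2}(\ell^2+3\ell).$$
The values at $2\lambda$ follow on replacing $\ell$ by $2\ell$.

In particular, $D_2(\lambda)$ does not vanish identically, so neither does $F$. The function $J-k_0P$ has a pole, so $b_\pm$ is not constant. Moreover $w'/(w-k_0)=O(1)$, and (10) gives
$$x^2g\to\frac{1+6\ell}{1+2\ell}-\frac{2+8\ell}{4+4\ell+i\sigma(3+4\ell)}=\frac{701-748\ell+i\sigma(6+80\ell)}{113}.$$
The continuation of $\bar g$ has the same limit with $\ell$ replaced by $-\ell$. One of the two limits has modulus below 2 and the other has modulus above 10. Their ratio cannot be $e^{2i\psi}$. ∎

Assume from now on that $F\neq0$ and $\operatorname{Re}g\ne0$, and put $\alpha=\operatorname{Im}g/\operatorname{Re}g$. Given $\mu\in\mathbb R^3$ and a small $\rho>0$, Lemma 1 lets us choose $(k,\tau,\omega)$, within $O(\rho^2)$ of $(k_j,\tau_j,\omega_0)$, so that
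$$\tau_j\big(\operatorname{Re}(\lambda_1-\lambda_2),\ \operatorname{Re}(\lambda_1+\lambda_2),\ \operatorname{Im}(\lambda_1+\lambda_2)-\omega\big)=\rho^2(\operatorname{Re}g)\,\mu .$$
Take $m=2\rho^2|\operatorname{Re}g|/|F|$. Introduce the slow time $\rho^2t\operatorname{Re}g/\tau_j$ and the variables $\xi=(\xi_1,\xi_2,\phi)$, where
$$\xi_1=\ln\frac{|z_1|}{|z_2|},\qquad \xi_2=\ln\frac{|z_1z_2|}{\rho^2},\qquad \phi=\arg(z_1z_2)-\arg\frac{F\zeta}{\operatorname{Re}g}.$$
Then (9) becomes

$$\begin{aligned}\xi_1'&=\mu_1+2\sinh\xi_1\,(e^{\xi_2}-\cos\phi),\\ \xi_2'&=\mu_2+2\cosh\xi_1\,(\cos\phi-3e^{\xi_2}),\\ \phi'&=\mu_3-2\cosh\xi_1\,(3\alpha e^{\xi_2}+\sin\phi),\end{aligned} \tag{11}$$

up to an error term. The error also depends on the two remaining angles, $\arg z_1$ and $\arg\zeta$. It is the sum of a part that vanishes as $j\to\infty$ and a part that is $O(\rho)$ for fixed $j$. Both bounds are uniform in the angles and on compact sets of $\xi$.

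### 3.4 A horseshoe in the amplitude equations

We use two published results.

**(W)** For some $c_0>0$, the Michelson equation $U'''+U'+U^2/2=c_0^2$ has homoclinic orbits to its equilibria $U=\pm\sqrt2c_0$ (Wilczak [14], by a computer-assisted proof).

**(S)** Suppose that an analytic vector field in $\mathbb R^3$ has a homoclinic orbit to an equilibrium with one real eigenvalue $\lambda_u>0$ and two nonreal eigenvalues with real part in $(-\lambda_u,0)$. Then it has a suspended hyperbolic horseshoe (Shilnikov and Tresser [15]).

At $U=-\sqrt2c_0$ the eigenvalues solve $\lambda^3+\lambda=\sqrt2c_0$, so the nonreal pair has real part $-\lambda_u/2$. The Michelson equation therefore has a horseshoe. This persists under perturbations that are $C^1$ small on a compact set.

Define $\alpha_*>0$ by putting $T=T_*=(9-\sqrt{33})/8$ in

$$\alpha^2=\frac{T(5-3T)^2}{9(2-T)(1-T)^2}. \tag{12}$$

**Lemma 3.** *If $\alpha\notin\{0,\pm\alpha_*\}$, then (11) has a hyperbolic horseshoe for some $\mu$.*

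*Proof.* Write (11) as $\xi'=\mu+f(\xi)$. Any point is an equilibrium for a suitable $\mu$. Put
$$\theta=\tanh\xi_1,\qquad T=\theta^2,\qquad c=e^{-\xi_2}\cos\phi,\qquad s=e^{-\xi_2}\sin\phi .$$
For $\xi_1>0$, $(c,s,T)$ are local coordinates. We have $Df=2e^{\xi_2}\cosh\xi_1\,M$, where
$$M=\begin{pmatrix}1-c&\theta&s\theta\\(c-3)\theta&-3&-s\\-(3\alpha+s)\theta&-3\alpha&-c\end{pmatrix}.$$
Let $X=3\alpha s(1-T)$ and $Y=s^2T$. The trace, the sum of the principal $2\times2$ minors, and the determinant of $M$ are
$$\begin{aligned}E_1&=-2-2c,\\E_2&=c^2+5c-3+(3-c)T+Y-X,\\E_3&=3c(1-c)+(c^2-3c)T-(1-c)X-2Y.\end{aligned}$$

*A triple zero eigenvalue exists.* At $c=-1$,
$$E_3-2E_2=8-4(Y+T),\qquad E_3+2E_2=-20-4(X-3T).$$
So all three $E_i$ vanish when $c=-1$, $Y=2-T$ and $X=3T-5$. Eliminating $s$ gives (12), with $s$ of sign opposite to $\alpha$. The right side of (12) runs from $0$ to $\infty$ on $0<T<1$. Hence a solution exists, and $T\neq T_*$. At this point $M$ is nilpotent. Its rank is two, because its upper right $2\times2$ minor is $2s\theta\neq0$.

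*It is fully unfolded.* At this point $\partial_cE_1=-2$ and
$$\frac{\partial(Y+T,\,X-3T)}{\partial(s,T)}=\frac1s\Big[\frac{4Y}{1-T}+(1+s^2)(5-3T)\Big]\ne0 .$$
Thus every monic cubic near $\lambda^3$ is the characteristic polynomial of $Df$ at a nearby point.

*It is nondegenerate.* The kernel of $M$ is spanned by $(\theta,\,1-2T,\,(2T-3)/s)$. The derivative $\partial$ along this vector gives
$$\partial T=2T(1-T),\qquad\partial c=4(1-T),\qquad s\,\partial s=3-2T-s^2(1-2T),$$
$$\partial Y=2T(5-3T),\qquad\partial X=\frac{2(5-3T)(1-T)^2}{2-T}.$$
Since $T\ne T_*$, it follows that

$$\partial E_3=(4-2T)\,\partial c+4\,\partial T-2\,\partial X-2\,\partial Y=\frac{4(4T^2-9T+3)}{2-T}\ne0. \tag{13}$$

*Rescaling.* For small $e>0$, choose a nearby point at which $Df$ has characteristic polynomial $\lambda^3+e^2\lambda+\sqrt2c_0e^3$. Choose $\mu$ to make this point an equilibrium. A nilpotent $3\times3$ matrix of rank two has a cyclic vector. Hence a linear change of variables, continuous at $e=0$, gives
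$$x_1'=x_2+O(|x|^2),\qquad x_2'=x_3+O(|x|^2),$$
$$x_3'=-\sqrt2c_0e^3x_1-e^2x_2+Bx_1^2+O\big(|x|(|x_2|+|x_3|)+|x|^3\big).$$
At $e=0$, the derivative of $\det Df$ along the $x_1$ axis is $2B$. So $B\neq0$ by (13).

Substitute $x_l=-e^{l+2}y_l/(2B)$ and use $e$ times the slow time as the new time. As $e\to0$, the system converges in $C^1$ on compact sets to
$$y_1'''+y_1'+\sqrt2c_0y_1+y_1^2/2=0 .$$
This is the Michelson equation for $U=y_1+\sqrt2c_0$. Its horseshoe persists for small $e$. ∎

### 3.5 Chaos in the rate equations

*Proof of Theorem 1(ii).* By Lemma 2, all but finitely many underdamped $P$ satisfy $b_\pm'\ne0$, $F\ne0$, $\operatorname{Re}g\ne0$ and $\alpha\notin\{0,\pm\alpha_*\}$. Fix such a $P$ and take $\mu$ from Lemma 3. A horseshoe for a vector field is also one for its negative, so the sign of $\operatorname{Re}g$ does not matter.

It remains to restore the error term and the two angles. We use a covering argument of the kind applied to delay equations in [16]. The horseshoe supplies a transverse section, two disjoint rectangles $B_i=I_i\times[-1,1]$ in it ($i=0,1$), and a return map $H$ with bounded continuous return time. These can be chosen with two properties:

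- $H(B_i)$ lies in $\mathbb R\times(-1,1)$.
- $H$ sends the two vertical sides of $B_i$ strictly to opposite sides of $B_0\cup B_1$.

Take $j$ large and then $\rho$ small, so that the error in (11) is uniformly small. By Gronwall's inequality and transversality, the exact flow on the centre manifold has a continuous return map $\tilde H$ on $(B_0\cup B_1)\times\mathbb T^2$. Its $\xi$ component is uniformly close to $H$, whatever the angles do. It therefore has the same two properties.

It follows that every path in $B_i\times\mathbb T^2$ joining the vertical sides has, for each $i'\in\{0,1\}$, a subpath whose image lies in $B_{i'}\times\mathbb T^2$ and joins its vertical sides. By induction, every finite binary word is the itinerary of an orbit. By compactness, so is every doubly infinite binary sequence.

These orbits form a compact invariant set of solutions of (1) and (2). Let $t_*$ bound the return time. Because $B_0$ and $B_1$ are disjoint and the crossings are transverse, orbits with different words of length $L$ separate by a fixed distance within time $Lt_*$. The entropy of the flow is thus at least $(\ln2)/t_*$.

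The flow is the suspension of the map over one modulation period, so that map also has positive entropy. The variational principle gives an ergodic measure of positive entropy. Ruelle's inequality, applied on the finite-dimensional centre manifold, then gives a positive Lyapunov exponent [17].

The two covering properties are strict inequalities, so they hold on an open set of $(k,\tau,m,\omega)$. Finally, as $j\to\infty$ and then $\rho\to0$, we have $k\to k_0$, $m\to0$ and $\omega\to2\Omega$, and the invariant set shrinks to the steady state. ∎

The chaos is present in the emitted light. Indeed $p=2\operatorname{Re}(z_1+z_2)+O(\rho^2)$, and $\xi$ determines the amplitudes and the phase sum of these two spectral lines. The total injection current stays close to $J(P)>0$, so no reverse current is needed.

### 3.6 Positive and negative feedback compared

*Proof of Theorem 2.* If $P$ is not underdamped, then $b_+=J-Pw<1$ by (5). This applies near the positive root of $S$, where $q\to\infty$. Also $b_+(0)=0$. Hence $b_c$ is finite.

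If $b>b_c$, the steady state for any $k\ge0$ satisfies $k=(J-b)/P<\kappa(P)$, and Theorem 1(i) applies. If $1\le b<b_c$, continuity gives a $P$ with $b_+(P)=b$. This $P$ must be underdamped, so Theorem 1(ii) applies except at finitely many biases. ∎

*Proof of Theorem 3.* Here $a=0.308$, $\eta=0.002$ and $a\beta=1.54\times10^{-5}$. We use the fact that $J\ge1+P$ whenever $\varepsilon P^2\ge\beta$.

(a) By (7), $\kappa^2\le2qw^2=V^2W/(a\eta S^5)$.

At $P=0.5$, for all $\varepsilon\in[0.03,0.06]$, we have $S\ge0.485$, $V<0.00545$ and $W<0.2547$. So $\kappa<0.68$ and $b_+>1.16$.

At $P=1.5$ and $\varepsilon=0.03$, we have $S>1.4325$, $V<0.026$, $W<2.271$ and $J>2.585$. So $\kappa<0.65$ and $b_+>1.6$.

Now let $\varepsilon=0.05$. For $P\le0.4$, $b_+<J(0.4)<1.42$. For $P\ge0.4$, put $\varsigma=S/P\ge1-0.05P$. By (4),
$$W\le1.016P^2,\qquad V\ge(0.01539+0.002\varsigma)P^2 .$$
If $\varsigma\le0.8$, then $P\ge4$ and
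$$q\ge\frac{P(0.01539+0.002\varsigma)^2}{0.001252\,\varsigma}>1.15,$$
so $b_+<1$. If $\varsigma>0.8$, then $Pw/q=2a\eta PW^2/(SV^2)<5.51$. Only $q<1$ needs attention. Writing $q=1-\cos x$ with $0<x<\pi/2$, we obtain from (5) and (7)
$$b_+-1<\frac{Pw}{q}(1-\cos x)(1-\sin x)\le5.51\,\frac{(\sqrt2-1)^2}{2}<0.473 .$$
Hence $b_c<1.48$.

(b) Let $0.02\le P\le\bar P$. Then $W\ge P^2$ and $(1-\varepsilon\bar P)P\le S\le1.001P$. So $q<1$ whenever
$$(a\varepsilon+1.001\eta)P^{1/2}+1.001a\eta P^{-1/2}+a\beta P^{-3/2}<\sqrt{2a\eta(1-\varepsilon\bar P)} .$$
The left side is convex in $\ln P$, so it is enough to check the endpoints. At $P=0.02$ it is below $0.019$ for all $\varepsilon\le0.2$.

- For $\varepsilon\le0.06$ and $P=\bar P=2$, the left side is below $0.0295$ and the right side exceeds $0.0329$.
- For $\varepsilon\le0.2$ and $P=\bar P=0.25$, the left side is below $0.0332$ and the right side exceeds $0.0342$.

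So $[0.02,\bar P]$ is underdamped in both cases.

At $P=0.02$, (4) and (5) give $b_-<1+2Pw<1.05$. Also $b_-\to\infty$ at the positive root of $S$. Every $b\ge1.05$ therefore equals $b_-(P)$ for some $P>0.02$. If this $P$ were not underdamped, then $P>\bar P$, and (5) would give
$$b=J+Pw>1+2(J-1)>1+2\bar P .$$
Thus $P$ is underdamped whenever $b\le1+2\bar P$, and Theorem 1(ii) applies. ∎

The difference between the two signs has a simple physical reading. To leading order, $P\approx(b-1)/(1-k)$ and $q\approx a\varepsilon^2P/(2\eta)$. Positive feedback raises the photon density, and with it the damping due to gain reduction. For $b>b_c$, the critical strength $\kappa$ then stays ahead of $k$ however large $k$ becomes. Negative feedback lowers the photon density, and it reaches the critical strength at every bias.

The operating point of [2], $\varepsilon=0.05$ and $b=1.5$, lies above the bias limit. This agrees with the absence of chaos reported there for positive feedback. At $\varepsilon=0.03$ the same bias lies below the limit.

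For orientation, (7), (8) and (10) can be evaluated by hand for negative feedback at $\varepsilon=0.05$ and $b=1.5$. They give $P\approx0.335$, $k_0\approx-0.46$, $f_m\approx2.4$ GHz and $\alpha\approx4.7$, which is far from the excluded value $\alpha_*\approx1.07$. These rounded figures play no part in the proofs.

## 4. CONCLUSION

Delayed optoelectronic feedback has been proved to produce chaos in the directly modulated laser equations throughout the InGaAsP range of gain reduction. The modulation may be arbitrarily weak, and the onset lies at the explicit strength $|k|=\kappa(P)$. Negative feedback works over a wide range of biases and for $\varepsilon$ up to at least 0.2. Positive feedback also works, but under weak modulation only below the sharp bias limit $b_c$. This gives the stability criterion asked for in [2] and identifies a mechanism that separates the two signs.

The chaotic sets constructed here have small amplitude and occur at long delays. They have not been shown to be attractors, and the widths of the parameter windows have not been estimated. The exclusion of chaos is local to the steady state. In particular, the strongly modulated attractors simulated in [2], at $m=0.55$ and $f_m=0.8$ GHz, are not covered by these theorems.

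**Table I: Device Parameters Used in Theorem 3 (from [2])**

| Parameter | Value |
|---|---|
| $\tau_e$ | 3 ns |
| $\tau_p$ | 6 ps |
| $\delta$ | 0.692 |
| $\beta$ | $5\times10^{-5}$ |
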